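\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\de}{{\rm d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\nA}{\nabla^{A}}
\newcommand{\ini}{{\rm in}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\title{Hybrid models for complex fluids as collisionless limits\\ of the Yang-Mills Vlasov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

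\begin{document}
\maketitle

\begin{abstract}
Hybrid models describe multipolar order by a probability distribution that is transported by a fluid. Tronci obtained them from the Yang-Mills Vlasov equation by postulating a cold-plasma closure, which the kinetic flow does not preserve. This paper proves that the planar incompressible hybrid equations are the limit of the energy-conserving kinetic dynamics, for a quasineutral plasma in a magnetic field of strength $1/\ep$. The result holds at positive temperature, for interactions of any multipolar order, with or without symmetry breaking, and in the presence of a prescribed Yang-Mills potential. The distribution function converges strongly at the rate $\ep$. The leading correction to the closure is identified with error $O(\ep^2)$, and it shows that this rate is optimal. An exact solution shows that the corresponding statement is false in three dimensions. For spin nematic phases the limit holds on every bounded time interval.
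\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Multipolar order and the hybrid closure}
In a spin nematic or in a cubatic liquid crystal, the interaction between particles depends on high moments of their spin or orientation. To retain all such moments, Tronci \cite{Tronci} replaced the order parameter field by a distribution $\rho(x,z,t)$ in the internal variable $z$. Starting from the Yang-Mills Vlasov equation \cite{GiHoKu}, he introduced the \emph{hybrid closure}
\begin{equation}\label{cold}
f(x,v,z,t)=\rho(x,z,t)\,\delta\big(v-u(x,t)\big)
\end{equation}
and showed that it leads to a Lie-Poisson system. For incompressible flows this system is
\begin{equation}\label{LP}
(\partial_t+\pounds_u)\,\mathbf m=-\nabla\mathsf p-\int\!\rho\,\nabla\frac{\delta H}{\delta\rho}\,\de z\,,\qquad
\partial_t\rho+u\cdot\nabla\rho+\Big\{\rho,\frac{\delta H}{\delta\rho}\Big\}=0\,,
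\end{equation}
where $u=\delta H/\delta\mathbf m$ and $\{\cdot,\cdot\}$ is the Poisson bracket of the micromotion.

The Poisson bracket of \eqref{LP} follows exactly from the Vlasov bracket. The dynamics does not, because the kinetic energy is not a function of $\mathbf m$ and $\rho$ until \eqref{cold} is imposed. Particles at the same point with different spins feel different forces, as in the Stern-Gerlach experiment, and they acquire different velocities. Some mechanism must therefore keep them together. If the conservative character of the model is to be explained, this mechanism cannot be friction.

Related later work includes Hamiltonian closures for velocity moments \cite{Burby}, micropolar closures in solvation dynamics \cite{GBTr}, and collisional kinetic theories of ordered fluids \cite{CFMZ,FMSZ}. We know of no theorem relating solutions of \eqref{LP} to solutions of the kinetic equation. This paper provides one, with a strong magnetic field as the mechanism. The $E\times B$ drift is the same for all particles, while the drift due to any other force is smaller by a factor $\ep$. The small drifts nevertheless separate charge, and in a quasineutral plasma they react on the flow at order one. This reaction turns out to be exactly the force in \eqref{LP}.

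\subsection{Yang-Mills Vlasov plasmas in a strong magnetic field}\label{sec:setting}
Let $x\in\T^2=\R^2/\mathbb Z^2$ and $v\in\R^2$, and write $v^\perp=(-v_2,v_1)$. The internal variable $z$ belongs to a Poisson manifold $\Sigma$, with bracket $\{\cdot,\cdot\}$ and with a volume $\de z$ preserved by all Hamiltonian vector fields. The cases considered in \cite{Tronci} are $\Sigma=\mathfrak o^*$ and, for broken symmetry, $\Sigma=\mathfrak o^*\times M$. Here we take the order parameter group $\mathcal O$ to be compact, and $M$ to be a compact $\mathcal O$-manifold with an invariant volume. Coadjoint orbits are also allowed.

A prescribed Yang-Mills potential enters through smooth functions $a_1,a_2$ on $\T^2\times\Sigma$, typically $a_i=\langle\sigma,A_i(x)\rangle$ with $\sigma\in\mathfrak o^*$. The covariant derivative and the field strength are
\[
\nA_i=\partial_{x_i}-\{\cdot,a_i\}\,,\qquad b=\partial_2a_1-\partial_1a_2-\{a_1,a_2\}\,.
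\]
Given smooth functions $h_0:\T^2\times\Sigma\to\R$ and $\chi:\Sigma\to\R^m$, the multipolar energy and its derivative are
\begin{equation}\label{energy}
\mathcal E(\rho)=\int h_0\,\rho+\frac12\int\cM\cdot K\cM\,,\qquad \cM=\int\chi\rho\,\de z\,,\qquad h=\frac{\delta\mathcal E}{\delta\rho}=h_0+\chi\cdot K\cM\,.
\end{equation}
Integrals without a stated measure are over all the variables present, except time. We make two assumptions.
\begin{itemize}
\item[(A1)] $K=K^r+K^s$ is a sum of two real, self-adjoint convolution operators on $L^2(\T^2;\R^m)$. The kernel of $K^r$ is smooth. The symbol of $K^s$ extends to a Hermitian $C^1$ function on $\R^2$ with
\[
|\widehat K^s(k)|+(1+|k|)\,|\nabla\widehat K^s(k)|\le C\,,\qquad \widehat K^s(k)\ge-k_0\quad\text{for some }k_0\ge0\,.
\]
\item[(A2)] There is a smooth proper function $c:\Sigma\to[1,\infty)$ such that $\{c,a_i\}=0$ and $|\{c,h_0\}|+|\{c,\chi\}|\le C_1c$.
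\end{itemize}
Assumption (A1) allows contact, dipolar, Coulomb and smooth finite-range interactions. Assumption (A2) holds with $c=1$ for compact $\Sigma$, and with $c=1+|\sigma|^2$, $C_1=0$ for $\Sigma=\mathfrak o^*$.

At the kinetic level, the singular part of the interaction is given a range $\sqrt\ep$. We fix an even function $\eta\in C_c^\infty(\R^2;[0,1])$ equal to one near the origin, and set
\[
\widehat K^s_\ep(k)=\eta(\sqrt\ep\,k)\,\widehat K^s(k)\,,\qquad K_\ep=K^r+K^s_\ep\,.
\]
These symbols satisfy (A1) uniformly in $\ep$. The kinetic equation is
\begin{equation}\label{YMV}
\begin{gathered}
\partial_tf+v\cdot\nA f+\{f,h^\ep\}+\Big(\frac{v^\perp-\nabla\phi^\ep}{\ep}+b\,v^\perp-\nA h^\ep\Big)\cdot\nabla_vf=0\,,\\
-\ep\Delta\phi^\ep=D^\ep-1\,,\qquad h^\ep=h_0+\chi\cdot K_\ep\cM^\ep\,,
\end{gathered}
\end{equation}
where $\rho^\ep=\int f\,\de v$, $D^\ep=\int\rho^\ep\de z$ and $\cM^\ep=\int\chi\rho^\ep\de z$. This is the Yang-Mills Vlasov equation in velocity variables, for particles that also carry an electric charge and move across a uniform magnetic field. The Larmor radius and the Debye length are both of order $\ep$. The equation is Hamiltonian, with energy $\frac12\int|v|^2f+\frac12\int|\nabla\phi^\ep|^2+\mathcal E_\ep(\rho^\ep)$, where $\mathcal E_\ep$ is \eqref{energy} with $K_\ep$ in place of $K$. Its characteristic flow preserves $\de x\,\de v\,\de z$, so every Casimir $\int\Lambda(f)$ is conserved.

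\subsection{The hybrid limit}
We prove that solutions of \eqref{YMV} follow the hybrid equations with error $O(\ep)$, and we compute the leading error. The closure \eqref{cold} is replaced by a warm version, from which it is recovered at vanishing temperature.

For particles without internal structure, limits of this kind go back to Brenier \cite{Brenier}, who introduced the modulated energy for cold electrons, and to Golse and Saint-Raymond \cite{GoSR}, who used relative entropy in the combined gyrokinetic and quasineutral regime. Later results cover cold ions \cite{HanKwan}, particle systems and non-uniform fields \cite{HKIa,BCY}, and Fokker-Planck collisions \cite{BoVu}. Our proof borrows three known ideas. The first is the energy-Casimir method \cite{HMRW}, in the modulated form used by Han-Kwan and Hauray \cite{HKHa} for homogeneous warm profiles. The second is the classical drift expansion of a magnetized distribution \cite{HaMe}. The third is the commutator structure of modulated interaction energies \cite{Serfaty}.

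The additional difficulty here is that the force depends on $z$ at order one. After the resulting drift has been subtracted, the error in $\rho$ is paired with the error in the electric field, which is known only in $L^2$. One therefore needs \emph{strong} $L^2$ control of $\rho^\ep-\rho$. The modulated energy does not provide it. In two dimensions and at positive temperature a modulated Casimir does, and the same control allows the interaction to become local in the limit.

\paragraph{Plan of the paper.}
Section \ref{sec:limit} states and proves the convergence theorem. Section \ref{sec:corr} derives the first correction, proves optimality of the rate, and gives the three-dimensional counterexample. Section \ref{sec:appl} applies the results to spin nematics and to systems with symmetry breaking. Existence of smooth solutions is treated in the appendix.

\section{Hybrid limit of the Yang-Mills Vlasov equation}\label{sec:limit}

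\subsection{The warm hybrid closure}
The limit velocity is an $E\times B$ drift, $u^\perp=\nabla\psi$. Thus $u$ is divergence-free, has zero mean, and has vorticity $\omega=\curl u=-\Delta\psi$. With $\dot u=\partial_tu+u\cdot\nabla u$ and $\dot\omega=\partial_t\omega+u\cdot\nabla\omega=\curl\dot u$, the limit equations are
\begin{align}
&\partial_t\rho+u\cdot\nA\rho+\{\rho,h\}=0\,,\qquad\int\rho\,\de z=1\,,\label{hyb1}\\
&2\,\dot\omega=\curl\int\rho\,\big(b\,u^\perp-\nA h\big)\,\de z\,.\label{hyb2}
\end{align}

\begin{remark}[Lie-Poisson structure of the limit]
Set $\mathbf m=2u+\int\rho a\,\de z$ and
\[
H(\mathbf m,\rho)=\frac14\int\Big|\mathbf m-\int\rho a\,\de z\Big|^2\de x+\mathcal E(\rho)\,.
\]
Then $\delta H/\delta\mathbf m=u$ and $\delta H/\delta\rho=h-u\cdot a$, so \eqref{hyb1} is the second equation in \eqref{LP}. It implies
\[
(\partial_t+u\cdot\nabla)\int\rho a_i\,\de z=\int\rho\,\big(u\cdot\nabla a_i+\{a_i,h-u\cdot a\}\big)\,\de z\,,
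\]
which turns the first equation in \eqref{LP} into \eqref{hyb2}. On the torus, $\nabla\mathsf p$ may contain a constant vector that enforces $\int u=0$. This vector vanishes if $a=0$ and $h_0$ is independent of $x$. The factor $2$ arises because the particles and the electric field each contribute $\frac12\int|u|^2$ to the energy. It can be removed by rescaling lengths.
\end{remark}

Fix any profile $F\in C^\infty(\R)$ with $F=0$ on $(-\infty,0]$ and $F'>0$ on $(0,\infty)$. The \emph{warm hybrid closure} is
\begin{equation}\label{warm}
f^0=F(\theta^0)\,,\qquad\theta^0=\mu(x,z,t)-\tfrac12|w|^2\,,\qquad w=v-u(x,t)\,.
\end{equation}
Its marginal is $\rho=\int f^0\de v=G(\mu)$, where $G(s)=2\pi\int_0^sF$. By a \emph{smooth hybrid solution} we mean a smooth pair $(u,\mu)$ on $[0,T]$ such that
\begin{equation}\label{mu}
\partial_t\mu+u\cdot\nA\mu+\{\mu,h\}=0\,,
\end{equation}
$\rho=G(\mu)$ satisfies \eqref{hyb1}--\eqref{hyb2}, and $\mu+3\lambda$ has compact support for some constant $\lambda>0$. Such solutions exist locally in time for all data of this form (Proposition \ref{prop:hyb}). If $\Sigma$ is compact, every smooth positive $\rho$ can be written as $G(\mu)$.

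The maximum $\mu_*>0$ of $\mu$ is independent of time. We put
\[
L=F(2\mu_*)\,,\qquad F'_*=\max_{[0,2\mu_*]}F'\,,\qquad C_0=32\pi\mu_*F'_*\,.
\]
Choose $c_0$ such that $\mu_\ini+3\lambda$ is supported in $\{c\le c_0\}$, and define the compact set
\[
\Sigma_1=\big\{c\le2c_0\exp\big(C_1T(2+\|K\cM\|_{L^\infty_{t,x}})\big)\big\}\,.
\]
By \eqref{mu} and (A2), the support of $\mu+3\lambda$ stays in $\T^2\times\Sigma_1$.

Distance from \eqref{warm} is measured by a convex Casimir. For $0\le f\le L$ and $\theta\le2\mu_*$, let
\begin{equation}\label{Gamma}
\Gamma(f,\theta)=\int_{F(\theta)}^f\big(F^{-1}(s)-\theta\big)\,\de s=\Lambda(f)+\Lambda^*(\theta)-\theta f\,,
\end{equation}
where $\Lambda(f)=\int_0^fF^{-1}$ and $\Lambda^*(\theta)=\int_0^\theta F$. Since $F$ has Lipschitz constant $F'_*$ on this range,
\begin{equation}\label{Gammalow}
\Gamma(f,\theta)\ge\frac{(f-F(\theta))^2}{2F'_*}+\max(-\theta,0)\,f\,.
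\end{equation}

\begin{theorem}[Hybrid limit]\label{thm:main}
Assume {\rm(A1)} and {\rm(A2)}. Let $(u,\mu)$ be a smooth hybrid solution on $[0,T]$ such that
\begin{equation}\label{stab}
k_0\,C_0\int_{\Sigma_1}|\chi|^2\,\de z\le1\,.
\end{equation}
Let $f^\ep_\ini\in C_c^\infty$ have unit mass, take values in $[0,L]$, be supported in $\{c\le c_0\}$, and satisfy
\begin{equation}\label{data}
\int\Gamma(f^\ep_\ini,\theta^0_\ini)+\|\nabla\phi^\ep_\ini-u_\ini^\perp\|_{L^2}^2=O(\ep^2)\,.
\end{equation}
Then, for all small $\ep$, equation \eqref{YMV} has a smooth solution $f^\ep$ on $[0,T]$ with these data, and
\begin{equation}\label{rate}
\|f^\ep-f^0\|_{L^2}+\|(1+|v|^2)(f^\ep-f^0)\|_{L^1}+\|\rho^\ep-\rho\|_{L^2}+\|\nabla\phi^\ep-u^\perp\|_{L^2}\le C\ep
\end{equation}
on $[0,T]$. In particular, every multipole moment converges in $L^2(\T^2)$ at the rate $\ep$. Data with the stated properties exist for every smooth hybrid solution.
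\end{theorem}

\begin{remark}[Temperature]\label{rem:temp}
Condition \eqref{stab} is empty if $K^s\ge0$, and it never restricts the sign of $K^r$. In general it asks the plasma to be warm enough. Indeed, replacing $(F,\mu,\lambda)$ by $(\Theta^{-1}F(\cdot/\Theta),\Theta\mu,\Theta\lambda)$ multiplies the velocity variance by $\Theta$, leaves $u$, $\rho$ and $\Sigma_1$ unchanged, and divides $C_0$ by $\Theta$. Hence the fields $(u,\rho)$ of every smooth hybrid solution are limits of kinetic solutions, whatever the signs of the couplings.
\end{remark}

\begin{corollary}[Cold closure]
If $K^s\ge0$, then for every smooth hybrid solution there are smooth solutions $f^\ep$ of \eqref{YMV} such that $\|\rho^\ep-\rho\|_{L^2}\to0$ and $\int|v-u|^2f^\ep\to0$, uniformly on $[0,T]$. Thus $f^\ep$ converges weakly to \eqref{cold}.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} with $\Theta=1/j$ in Remark \ref{rem:temp}, so that $\int|v-u|^2f^0=O(1/j)$. Choose $\ep_j\downarrow0$ such that the left side of \eqref{rate} is at most $1/j$ for $\ep\le\ep_j$. Use the $j$th family of solutions when $\ep_{j+1}<\ep\le\ep_j$.
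\end{proof}

The rest of this section proves Theorem \ref{thm:main}. Constants may depend on the hybrid solution, on $F$ and on the constant in \eqref{data}, but not on $\ep$. We omit the superscript on $f^\ep$. Norms of functions of $z$ are taken over $\Sigma_1$.

\subsection{The drift corrector}
Introduce the fast and slow operators
\[
\cL=w^\perp\cdot\nabla_v\,,\qquad\cT=\partial_t+v\cdot\nA+\{\cdot,h\}+(b\,v^\perp-\nA h)\cdot\nabla_v\,.
\]
With $\varphi=\phi^\ep-\psi$ and $\delta h=h^\ep-h$, equation \eqref{YMV} reads $\cV f=0$, where
\begin{equation}\label{V}
\cV=\cT+\ep^{-1}\cL-\big(\ep^{-1}\nabla\varphi+\nA\delta h\big)\cdot\nabla_v+\{\cdot,\delta h\}\,.
\end{equation}
Clearly $\cL\theta^0=0$. Equation \eqref{mu} gives $\cT\mu=w\cdot\nA\mu$, and $w\cdot v^\perp=w\cdot u^\perp$. Therefore
\begin{equation}\label{Y}
\cT\theta^0=w\cdot Y+w\cdot Sw\,,\qquad Y=\nA(\mu+h)+\dot u-b\,u^\perp\,,\qquad S=\tfrac12(\nabla u+\nabla u^T)\,.
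\end{equation}
Since $S$ is symmetric and traceless,
\[
\cL(w^\perp\cdot Y)=-w\cdot Y\,,\qquad\cL(w^\perp\cdot Sw)=-2\,w\cdot Sw\,.
\]
Take a smooth function $\zeta:\R\to[0,1]$ equal to one on $[-\lambda,\infty)$ and to zero on $(-\infty,-2\lambda]$, and define
\[
\vartheta=\zeta(\theta^0)\big(w^\perp\cdot Y+\tfrac12\,w^\perp\cdot Sw\big)\,,\qquad\theta=\theta^0+\ep\vartheta\,,\qquad\bar f=F(\theta)\,.
\]
The function $\vartheta$ is smooth, compactly supported and independent of $\ep$. So $\bar f-f^0$ is $O(\ep)$ and is supported in a fixed compact set. By construction,
\begin{equation}\label{res}
(\cT+\ep^{-1}\cL)\,\theta=\big(1-\zeta(\theta^0)\big)\cT\theta^0+\ep\,\cT\vartheta\,.
\end{equation}

The next lemma is where the hybrid momentum equation enters.

\begin{lemma}\label{lem:current}
One has $\int w\bar f\,\de v=-\ep\rho Y^\perp+O(\ep^2)$ in $C^1$, and
\begin{equation}\label{curlY}
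\curl\int\rho Y\,\de z=-\dot\omega\,.
\end{equation}
\end{lemma}

\begin{proof}
Expand $\bar f=f^0+\ep F'(\theta^0)\vartheta+O(\ep^2)$. On the support of $F'(\theta^0)$ we have $\zeta(\theta^0)=1$. The terms even in $w$ carry no current, and integration by parts gives
\begin{equation}\label{ww}
\int F'(\theta^0)\,w\otimes w\,\de v=\rho\,\mathrm{Id}\,.
\end{equation}
The first claim follows because $w^\perp\cdot Y=-w\cdot Y^\perp$.

For the second, let $\Pi(s)=\int_0^sG$. Then $\int\rho\nA\mu\,\de z=\nabla\int\Pi(\mu)\,\de z$ is a gradient. By $\int\rho\,\de z=1$ and \eqref{hyb2}, the other terms of $Y$ contribute $\dot\omega-2\dot\omega$.
\end{proof}

\subsection{The modulated energy-Casimir functional}
Consider a time interval in $[0,T]$ on which $f$ is smooth and supported in $\{z\in\Sigma_1\}$. The bounds $0\le f\le L$ persist. Set
\[
g=f-\bar f\,,\qquad\varrho=\rho^\ep-\rho\,,\qquad\delta\cM=\cM^\ep-\cM\,,
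\]
and
\[
\cS=\int\Gamma(f,\theta)\,,\qquad\cW=\frac12\int\delta\cM\cdot K^s_\ep\delta\cM\,,\qquad\cN=\cS+\|\nabla\varphi\|_{L^2}^2+\ep^2\,.
\]
Let $\Omega=\{\theta^0\le-\lambda\}$. The complement of $\Omega$ is relatively compact.

\begin{lemma}[Coercivity]\label{lem:coer}
For small $\ep$,
\begin{gather}
\|g\|_{L^2}^2+\int_\Omega(1+|v|^2)|g|\le C\cS\,,\qquad\int(1+|v|^2)|g|\le C(\cS^{1/2}+\cS)\,,\label{coer1}\\
\int\Big(\int|g|\,\de v\Big)^2\de x\,\de z\le C_0\,\cS\,.\label{coer2}
\end{gather}
\end{lemma}

\begin{proof}
Take $\ep$ so small that $\ep|\vartheta|\le\min(\lambda/2,\mu_*)$. On $\Omega$ we have $\bar f=0$ and $-\theta\ge-\theta^0/2\ge C^{-1}(1+|v|^2)$. The first bound in \eqref{coer1} now follows from \eqref{Gammalow}. The second follows from the first, by the Cauchy-Schwarz inequality on the complement of $\Omega$.

For \eqref{coer2}, fix $(x,z)$ and let $B=\{|w|^2\le8\mu_*\}$. By \eqref{Gammalow},
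\[
\Big(\int_B|g|\,\de v\Big)^2\le16\pi\mu_*F'_*\int_B\Gamma\,\de v\,.
\]
Outside $B$ we have $\theta\le2\mu_*-\frac12|w|^2\le-\frac14|w|^2$, so $g=f$ there. Among functions on $\R^2$ with values in $[0,L]$ and given mass, the second moment is smallest for $L$ times the indicator of a centred disc. Hence
\[
\Big(\int_{B^c}f\,\de v\Big)^2\le2\pi L\int_{B^c}|w|^2f\,\de v\le8\pi L\int_{B^c}\Gamma\,\de v\,.
\]
Since $L\le2\mu_*F'_*$, the two bounds combine to give \eqref{coer2}.
\end{proof}

It follows that $\|\varrho\|_{L^2}\le(C_0\cS)^{1/2}+C\ep$. By \eqref{stab},
\[
\cW\ge-\tfrac12k_0\|\delta\cM\|_{L^2}^2\ge-\tfrac12(\cS^{1/2}+C\ep)^2\ge-\tfrac34\cS-C\ep^2\,.
\]
Therefore the functional
\[
\mathcal H=\cS+\tfrac12\|\nabla\varphi\|_{L^2}^2+\cW
\]
satisfies
\begin{equation}\label{equiv}
\tfrac14\cN-C\ep^2\le\mathcal H\le C\cN\,.
\end{equation}

We split the error in the mean field as $\delta h=q+q'$, with
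\[
q=\chi\cdot K^s_\ep\delta\cM\,,\qquad q'=\chi\cdot K^r\delta\cM+\chi\cdot(K^s_\ep-K^s)\cM\,.
\]
The kernel of $K^r$ and the function $\cM$ are smooth, and $K^s_\ep$ is supported on the $O(\ep^{-1})$ Fourier modes with $|k|\le C\ep^{-1/2}$. Thus
\begin{align}
\|\varrho\|_{L^2}+\|\delta\cM\|_{L^2}+\|K^s_\ep\delta\cM\|_{L^2}+\|q'\|_{C^1}&\le C\cN^{1/2}\,,\label{b1}\\
\|\nA\delta h\|_{L^2}+\|K_\ep\cM^\ep-K\cM\|_{L^\infty}&\le C\ep^{-1/2}\cN^{1/2}\,.\label{b2}
\end{align}
Derivatives of $q$ with respect to $z$ are bounded pointwise by $C|K^s_\ep\delta\cM|$.

\begin{proposition}\label{prop:gron}
As long as $\cS\le1$, one has $\de\mathcal H/\de t\le C\cN$.
\end{proposition}

\begin{proof}
\emph{Step 1: the Casimir part.} The flow of $\cV$ preserves volume. Hence $\int\Lambda(f)$ is constant, while
\[
\frac{\de}{\de t}\int\theta f=\int f\,\cV\theta\,,\qquad\frac{\de}{\de t}\int\Lambda^*(\theta)=\int\cV\Lambda^*(\theta)=\int\bar f\,\cV\theta\,.
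\]
By \eqref{Gamma}, $\de\cS/\de t=-\int g\,\cV\theta$. Using \eqref{V}, \eqref{res} and $\nabla_v\theta=-w+\ep\nabla_v\vartheta$, we find
\begin{align*}
\cV\theta={}&w\cdot\big(\ep^{-1}\nabla\varphi+\nA q\big)+\big(1-\zeta(\theta^0)\big)\cT\theta^0\\
&+\Big(\ep\,\cT\vartheta-(\nabla\varphi+\ep\nA\delta h)\cdot\nabla_v\vartheta\Big)+\{\theta,\delta h\}+w\cdot\nA q'\,.
\end{align*}
Each of the last four terms contributes $O(\cN)$ when integrated against $g$:
\begin{itemize}
\item The term $(1-\zeta(\theta^0))\cT\theta^0$ is supported in $\Omega$ and bounded by $C(1+|v|^2)$, so \eqref{coer1} applies.
\item The term in large parentheses has $L^2$ norm at most $C\cN^{1/2}$, by \eqref{b2} and the compact support of $\vartheta$. It is paired with $\|g\|_{L^2}$.
\item The $z$-derivatives of $\theta$ are bounded, so $|\{\theta,\delta h\}|\le C(|K^s_\ep\delta\cM|+\|q'\|_{C^1})$ uniformly in $v$. Use \eqref{coer2} and \eqref{b1}.
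\item The last term is bounded by $C|w|\,\|q'\|_{C^1}$. Use \eqref{coer1}, \eqref{b1} and $\cS\le1$.
\end{itemize}
It remains to evaluate the contribution of $\bar f$ to the first term. By Lemma \ref{lem:current} and the identity $\dive(Z^\perp)=-\curl Z$,
\[
\ep^{-1}\int\bar f\,w\cdot\nabla\varphi=-\int\rho\,Y^\perp\cdot\nabla\varphi+O(\cN)=\int\varphi\,\dot\omega+O(\cN)\,.
\]
The same lemma and an integration by parts give $\int\bar f\,w\cdot\nA q=O(\ep\|q\|_{L^2})=O(\cN)$. Altogether,
\begin{equation}\label{dS}
\frac{\de\cS}{\de t}=-\ep^{-1}\int f\,w\cdot\nabla\varphi-\int f\,w\cdot\nA q+\int\varphi\,\dot\omega+O(\cN)\,.
\end{equation}

\emph{Step 2: the electric field.} The Poisson equation and $\partial_tD^\ep+\dive\int vf\,\de v\,\de z=0$ yield
\[
\frac{\de}{\de t}\frac12\|\nabla\varphi\|_{L^2}^2=\ep^{-1}\int f\,w\cdot\nabla\varphi+\ep^{-1}\int D^\ep u\cdot\nabla\varphi-\int\varphi\,\partial_t\omega\,.
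\]
Insert $D^\ep=1+\ep\omega-\ep\Delta\varphi$. Since $\dive u=0$, the second term equals
\[
-\int\varphi\,u\cdot\nabla\omega+\int\nabla\varphi\cdot S\nabla\varphi\,.
\]
Thus
\begin{equation}\label{dE}
\frac{\de}{\de t}\frac12\|\nabla\varphi\|_{L^2}^2=\ep^{-1}\int f\,w\cdot\nabla\varphi-\int\varphi\,\dot\omega+O(\cN)\,.
\end{equation}

\emph{Step 3: the multipolar interaction.} We have $\de\cW/\de t=\int q\,\partial_t\varrho$. Integrating \eqref{YMV} in $v$ gives
\[
\partial_t\rho^\ep+\nA\cdot\int vf\,\de v+\{\rho^\ep,h^\ep\}=0\,.
\]
Subtract \eqref{hyb1}, integrate by parts, and use $\{q,q\}=0$. The result is
\[
\frac{\de\cW}{\de t}=\int f\,w\cdot\nA q+\int\delta\cM\cdot(u\cdot\nabla)K^s_\ep\delta\cM+\int\varrho\,\{q,h-u\cdot a\}+\int\rho^\ep\{q,q'\}\,.
\]
The last two integrals are $O(\cN)$ by \eqref{b1}, since $\rho^\ep$ is bounded in $L^2$ when $\cS\le1$. As $u\cdot\nabla$ is skew-adjoint and $K^s_\ep$ is self-adjoint, the second integral equals
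\[
\frac12\int\delta\cM\cdot[u\cdot\nabla,K^s_\ep]\,\delta\cM\,.
\]
In Fourier variables this commutator has kernel $2\pi i\,(\widehat u(k-l)\cdot l)\big(\widehat K^s_\ep(l)-\widehat K^s_\ep(k)\big)$. By (A1),
\[
|l|\,\big|\widehat K^s_\ep(l)-\widehat K^s_\ep(k)\big|\le C|k-l|\,.
\]
This follows from the mean value theorem if $|k-l|\le|l|/2$, and from boundedness of the symbol otherwise. So the commutator has norm at most $C\sum_k|k||\widehat u(k)|$ on $L^2$, and
\begin{equation}\label{dW}
\frac{\de\cW}{\de t}=\int f\,w\cdot\nA q+O(\cN)\,.
\end{equation}
All the explicit terms cancel in the sum of \eqref{dS}, \eqref{dE} and \eqref{dW}.
\end{proof}

\subsection{Proof of the convergence theorem}
At $t=0$, \eqref{data} and \eqref{Gammalow} give $\|f_\ini-f^0_\ini\|_{L^2}=O(\ep)$. Expanding $\Lambda^*(\theta)$ in \eqref{Gamma}, we obtain
\[
\cS(0)=\int\Gamma(f_\ini,\theta^0_\ini)+\ep\int\vartheta_\ini\,(f^0_\ini-f_\ini)+O(\ep^2)=O(\ep^2)\,.
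\]
Hence $\cN(0)=O(\ep^2)$.

Let $T_\ep\le T$ be the supremum of the times up to which the smooth solution exists, is supported in $\{z\in\Sigma_1\}$, and satisfies $\cS\le1$. Proposition \ref{prop:gron}, \eqref{equiv} and Gr\"onwall's lemma give
\begin{equation}\label{Nbound}
\cN\le C\ep^2\qquad\text{on }[0,T_\ep)\,,
\end{equation}
with $C$ independent of $T_\ep$. By \eqref{b2}, $\|K_\ep\cM^\ep-K\cM\|_{L^\infty}\le C\sqrt\ep\le1$. Along characteristics, (A2) then gives
\[
\Big|\frac{\de c}{\de t}\Big|=|\{c,h^\ep\}|\le C_1\big(2+\|K\cM\|_{L^\infty_{t,x}}\big)\,c\,.
\]
So on the support of $f$, the function $c$ is at most half of the bound that defines $\Sigma_1$. By Proposition \ref{prop:kin} the solution continues smoothly past $T_\ep$, and both defining conditions hold there with room to spare. Thus $T_\ep=T$. Estimate \eqref{rate} follows from \eqref{Nbound}, Lemma \ref{lem:coer} and $\bar f-f^0=O(\ep)$.

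It remains to construct initial data. Since $\int G'(\mu_\ini)\,\de z>0$ for every $x$, the implicit function theorem gives a smooth function $\nu^\ep(x)=O(\ep)$ such that
\[
\int G(\mu_\ini+\nu^\ep)\,\de z=1+\ep\,\omega_\ini\,.
\]
Take $f^\ep_\ini=F(\theta^0_\ini+\nu^\ep)$. It has unit mass and, for small $\ep$, the required range and support. Its electric field is exactly $\nabla\phi^\ep_\ini=\nabla\psi_\ini$. Finally, \eqref{Gamma} gives
\[
\Gamma\big(F(s+\nu),s\big)\le|\nu|\,|F(s+\nu)-F(s)|\,,
\]
so \eqref{data} holds. \qed

\section{Corrections to the hybrid closure}\label{sec:corr}

\subsection{The slip law and optimality of the rate}
The hybrid closure assigns the same mean velocity to all internal states. We now compute the leading deviation from this rule. Let
\[
j^\ep(x,z,t)=\int(v-u)f^\ep\,\de v\,,\qquad\langle Z\rangle=\int\rho Z\,\de z\,.
\]
The quantity $j^\ep-\rho\int j^\ep\de z$ is the current of particles in the state $z$ after the common motion has been removed.

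\begin{theorem}[Slip law]\label{thm:slip}
Under the assumptions of Theorem \ref{thm:main}, and with $Y$ as in \eqref{Y},
\begin{equation}\label{slip}
j^\ep-\rho\int j^\ep\,\de z=-\ep\,\rho\,\big(Y-\langle Y\rangle\big)^\perp+O(\ep^2)
\end{equation}
when tested against any smooth vector field $\xi(x,z,t)$ that vanishes near $t=0$ and $t=T$. If $\rho\,(Y-\langle Y\rangle)$ is not identically zero, then
\[
\liminf_{\ep\to0}\ \ep^{-1}\sup_{[0,T]}\|(1+|v|^2)(f^\ep-f^0)\|_{L^1}>0\,.
\]
\end{theorem}

\begin{proof}
Both sides of the tested identity are unchanged if $\xi$ is replaced by $\xi-\langle\xi\rangle$, so we may assume $\langle\xi\rangle=0$. Let $\Xi=\xi\cdot w^\perp$. Then $\cL\Xi=-\xi\cdot w$ and $\nabla_v\Xi=-\xi^\perp$. In this proof, integrals also extend over time. From $\int f\,\cV\Xi=0$ and \eqref{V},
\[
\ep^{-1}\int\xi\cdot j^\ep=\int f\,\cT\Xi+\ep^{-1}\int\rho^\ep\xi^\perp\cdot\nabla\varphi+\int\rho^\ep\xi^\perp\cdot\nA\delta h+\int f\,\{\Xi,\delta h\}\,.
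\]
The last three terms are $O(\ep)$:
\begin{itemize}
\item In the first, $\rho^\ep$ may be replaced by $\varrho$ because $\langle\xi\rangle=0$. Both $\varrho$ and $\nabla\varphi$ are $O(\ep)$ in $L^2$.
\item In the second, write $\rho^\ep=\rho+\varrho$. For the part with $\rho$, integrate by parts and use $\|\delta h\|_{L^2}=O(\ep)$. The part with $\varrho$ is $O(\ep^{3/2})$ by \eqref{b2}.
\item In the third, $\{\Xi,\delta h\}$ is linear in $w$, with bounded coefficients by \eqref{b2}. So $f$ may be replaced by $f-f^0$, and \eqref{rate} applies.
\end{itemize}
Since $|\cT\Xi|\le C(1+|v|^2)$, estimate \eqref{rate} also gives $\int f\,\cT\Xi=\int f^0\cT\Xi+O(\ep)$. By \eqref{Y} and \eqref{ww},
\[
\int f^0\,\cT\Xi=-\int\Xi\,F'(\theta^0)\,\cT\theta^0=\int\rho\,\xi^\perp\cdot Y=-\int\rho\,\xi\cdot Y^\perp\,.
\]
This proves \eqref{slip}.

For the lower bound, take $\xi=\beta(t)(Y-\langle Y\rangle)^\perp$, with a cutoff $\beta\ge0$ such that $I=\int\beta\rho\,|Y-\langle Y\rangle|^2>0$. Then $\int\xi\cdot j^\ep=-\ep I+O(\ep^2)$. Since $\int wf^0\de v=0$, the left side is at most $C\sup_t\|(1+|v|^2)(f^\ep-f^0)\|_{L^1}$ in absolute value.
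\end{proof}

\begin{remark}[Nature of the slip]
The acceleration $\dot u$ drops out of $Y-\langle Y\rangle$. The slip is driven by the covariant gradient of the chemical potential $\mu+h$ and by the Yang-Mills Lorentz force. It is perpendicular to the driving force, like a Hall current, in keeping with the absence of dissipation.
\end{remark}

\subsection{Failure of the closure in three dimensions}
A magnetic field does not restrain motion along its own direction. The following example shows that this invalidates the three-dimensional analogue of Theorem \ref{thm:main}. Let $\Sigma=S^2$, with normalized area and the spin bracket. On $\T^3\times\R^3\times S^2$, consider
\begin{equation}\label{3D}
\partial_tf+v\cdot\nabla f+\{f,h_0\}+\Big(\frac{\mathsf B\,e_3\times v-\nabla\phi}{\ep}-\nabla h_0\Big)\cdot\nabla_vf=0\,,\qquad-\ep\Delta\phi=D-1\,,
\end{equation}
with a constant $\mathsf B\in\R$ and the helical Zeeman energy $h_0=\sigma_1\cos2\pi x_3+\sigma_2\sin2\pi x_3$.

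\begin{proposition}\label{prop:3D}
Let $f_\ini=F_0(|v|^2)\ge0$ be smooth, compactly supported and of unit mass. The corresponding hybrid solution is the steady state $u=0$, $\rho=1$. The solution of \eqref{3D} is independent of $\ep$ and $\mathsf B$, and satisfies
\[
\int f\,\de v=1+O(t^2)\,,\qquad\int v_3f\,\de v=-t\,\partial_3h_0+O(t^2)\,.
\]
Its mean velocity therefore depends on $\sigma$ for small $t>0$, by an amount that does not vanish as $\ep\to0$.
\end{proposition}

\begin{proof}
The hybrid solution is steady because $\{1,h_0\}=0$ and $\int\nabla h_0\,\de\sigma=0$. Let $f$ solve the linear equation
\[
\partial_tf+v_3\partial_3f+\{f,h_0\}-\partial_3h_0\,\partial_{v_3}f=0
\]
with data $f_\ini$. It is independent of $(x_1,x_2)$ and depends on $(v_1,v_2)$ only through $v_1^2+v_2^2$. So the magnetic term in \eqref{3D} vanishes. The equation and the data are invariant under translating $x_3$ by $s$ while rotating $\sigma$ about $e_3$ by $2\pi s$. Hence $D$ is independent of $x$, so that $D=1$ and $\nabla\phi=0$. Thus $f$ solves \eqref{3D}. The expansions follow from $\partial_tf|_{t=0}=\partial_3h_0\,\partial_{v_3}f_\ini$.
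\end{proof}

The coefficient of $t$ does not depend on $F_0$, so lowering the temperature does not help. The case $\mathsf B=0$ confirms that the Vlasov flow alone does not preserve the hybrid closure.

\section{Applications to multipolar phases}\label{sec:appl}

\subsection{Hydrodynamics of spin nematic phases}
Take $\Sigma=\mathfrak{so}(3)^*\simeq\R^3$, with $\{f,g\}=\sigma\cdot\partial_\sigma f\times\partial_\sigma g$, and let $a=0$, $h_0=0$. The spin nematic energy of \cite[\S2.3]{Tronci} has the form
\[
\mathcal E=\frac{\alpha_1}2\int|\cM_1|^2+\frac{\alpha_2}2\int\operatorname{Tr}Q^2\,,
\]
where
\[
\cM_1=\int\sigma\rho\,\de\sigma\,,\qquad Q=\int\big(\sigma\otimes\sigma-\tfrac13|\sigma|^2\mathrm{Id}\big)\rho\,\de\sigma\,.
\]
Here $K=K^s$ is a constant matrix, and \eqref{hyb1} becomes
\begin{equation}\label{spin}
\partial_t\rho+u\cdot\nabla\rho=\partial_\sigma\rho\cdot\sigma\times(\alpha_1\cM_1+2\alpha_2Q\sigma)\,.
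\end{equation}
Octupolar and higher interactions are included by adding components to $\chi$.

\begin{corollary}
In this setting, let $\chi$ be any smooth map and $K$ any constant symmetric matrix. Then smooth hybrid solutions are global. If $K\ge0$, or more generally if \eqref{stab} holds, then \eqref{rate} and \eqref{slip} hold for every $T<\infty$.
\end{corollary}

\begin{proof}
The force $-\int\rho\nabla h\,\de\sigma=-\nabla(\frac12\cM\cdot K\cM)$ is a gradient. So $u$ solves the planar Euler equation and is smooth for all time.

Let $y$ be the Lagrangian label of this flow, let $X_\chi=\{\sigma,\chi\}$, and let $B$ be a centred ball containing the $\sigma$-support of $\mu_\ini+3\lambda$. The spin characteristics $Z(y,\sigma,t)$ solve
\[
\partial_tZ=X_\chi(Z)\cdot K\int_B\chi\big(Z(y,\sigma',t)\big)\,\rho_\ini(y,\sigma')\,\de\sigma'\,,\qquad Z(y,\sigma,0)=\sigma\,.
\]
This is an ordinary differential equation in $C^k(\T^2\times B;\R^3)$ for each $k$, and it conserves $|Z|$. Derivatives of $Z$ of order $k$ satisfy a linear equation with bounded coefficients, forced by derivatives of lower order. By induction they remain bounded on bounded time intervals.

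For each $y$ and $t$, the map $Z(y,\cdot,t)$ is a volume-preserving diffeomorphism of $B$. Transporting $\mu_\ini$ by these maps gives the global solution. Since $C_1=0$, condition \eqref{stab} does not depend on $T$.
\end{proof}

Thus the quadrupolar dynamics \eqref{spin}, proposed in \cite{Tronci} on the basis of the closure, is the true limit of the kinetic dynamics in this regime.

\subsection{Systems with symmetry breaking}
For rod-like molecules, take $\Sigma=\mathfrak{so}(3)^*\times S^2$ with
\[
\{f,g\}=\sigma\cdot\partial_\sigma f\times\partial_\sigma g+n\cdot(\partial_nf\times\partial_\sigma g-\partial_ng\times\partial_\sigma f)\,.
\]
Let $h_0=|\sigma|^2/2J$, and let $\chi(n)$ be any finite family of spherical harmonics. Degree two gives Maier-Saupe interactions, and degree four gives cubatic interactions. Assumption (A2) holds with $c=1+|\sigma|^2$, also in the presence of a potential $a_i=\langle\sigma,A_i(x)\rangle$. For $a=0$ and $U=\chi\cdot K\cM$, Theorem \ref{thm:main} yields
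\begin{align*}
&\partial_t\rho+u\cdot\nabla\rho+J^{-1}(\sigma\times n)\cdot\partial_n\rho-(n\times\partial_nU)\cdot\partial_\sigma\rho=0\,,\\
&2(\partial_tu+u\cdot\nabla u)+\nabla\mathsf p=-\sum_\alpha\cM_\alpha\nabla(K\cM)_\alpha\,.
\end{align*}
For interactions of finite range, the force on the right is in general not a gradient, so the orientational order drives the flow. These equations realize the general closure $\rho(x,\sigma,n)$ written at the start of \cite[\S4.2]{Tronci}, in which molecules at one point may have different angular momenta.

\section{Conclusions}
In planar geometry, the incompressible hybrid equations are the limit of a collisionless Yang-Mills Vlasov plasma in a strong magnetic field. The limit does not require zero temperature, and it holds for every multipolar order. Its error is of order $\ep$, and the slip law \eqref{slip} gives the leading deviation from the closure. Proposition \ref{prop:3D} shows that a three-dimensional derivation needs a different mechanism.

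The theorem concerns well-prepared data and smooth limit solutions. It does not cover compressible flows, a dynamical Yang-Mills field, gradient energies of Frank type, or the further closure of \cite{Tronci} in which all molecules at a point share one angular momentum.

\appendix

\section{Existence of smooth solutions}
Both statements follow from standard iteration schemes. We give the estimates that are specific to the present equations.

\begin{proposition}\label{prop:hyb}
Let $\psi_\ini$ and $\mu_\ini$ be smooth, with $\mu_\ini+3\lambda$ compactly supported and $\int G(\mu_\ini)\,\de z=1$. Then there is a unique smooth hybrid solution with these data on some interval $[0,T]$.
\end{proposition}

\begin{proof}
Multiply $a$, $h_0$ and $\chi$ by a cutoff in $z$ that equals one near the support of $\mu_\ini+3\lambda$. This does not change the problem for short times. We work in
\[
\mathsf X^s=H^{s-1}(\T^2)\times H^s(\T^2\times\Sigma)
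\]
for the pair $(\omega,\mu+3\lambda)$, with integer $s\ge s_0=\dim\Sigma+4$.

The operator $K$ is bounded on every Sobolev space. Hence $u$, $\cM$, $K\cM$ and the divergence-free vector field in \eqref{mu} are in $H^s$. On the right side of \eqref{hyb2}, only one term could involve two derivatives of the unknowns, and these derivatives cancel:
\[
\curl\sum_\alpha\cM_\alpha\nabla(K\cM)_\alpha=\sum_\alpha\big(\partial_1\cM_\alpha\,\partial_2(K\cM)_\alpha-\partial_2\cM_\alpha\,\partial_1(K\cM)_\alpha\big)\,.
\]
So that side is in $H^{s-1}$, and it has zero mean.

The usual product and commutator inequalities give
\[
\frac{\de}{\de t}\|(\omega,\mu+3\lambda)\|_{\mathsf X^s}\le C_s\big(1+\|(\omega,\mu+3\lambda)\|_{\mathsf X^s}\big)\,,
\]
where $C_s$ depends only on $s$ and the $\mathsf X^{s_0}$ norm. Differences of solutions that are bounded in $\mathsf X^{s_0}$ satisfy a linear Gr\"onwall inequality in $\mathsf X^1$. The same bounds hold for the iteration by linear transport equations. As in \cite[Ch.~2]{Majda}, this iteration converges on an interval independent of $s$ to a unique smooth solution. The normalization persists because $(\partial_t+u\cdot\nabla)\int\rho\,\de z=0$.
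\end{proof}

\begin{proposition}\label{prop:kin}
For fixed $\ep$ and nonnegative data $f_\ini\in C_c^\infty$ of unit mass, \eqref{YMV} has a unique local smooth solution with compact support. It continues as long as its $z$-support stays in a compact set.
\end{proposition}

\begin{proof}
The kernel of $K_\ep$ is smooth, so the Coulomb force is the only singular term. Local existence and uniqueness follow from the iteration along characteristics used for the planar Vlasov-Poisson system \cite{UkOk}.

Suppose that the $z$-support stays in a compact set during a bounded time interval. Constants may now depend on $\ep$. Conservation of $\|f\|_{L^1}$ bounds $h^\ep$ with all its $(x,z)$-derivatives on that set. Let $P(t)$ be one plus the largest speed on the support of $f$ up to time $t$. Conservation of $\|f\|_{L^\infty}$ gives $\|D^\ep\|_{L^\infty}\le CP^2$, and so
\[
\|\nabla\phi^\ep\|_{L^\infty}\le C\big(1+\|D^\ep\|_{L^1}^{1/2}\|D^\ep\|_{L^\infty}^{1/2}\big)\le CP\,.
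\]
Magnetic forces do not change $|v|$. Hence $P(t)\le P(0)+C\int_0^tP$, and $P$ stays bounded.

The elliptic estimate $\|\nabla^2\phi^\ep\|_{L^\infty}\le C\log(2+\|\nabla f\|_{L^\infty})$ and the differentiated equation then bound all first derivatives of $f$. Higher derivatives follow by induction, and the solution continues.
\end{proof}

\end{document}
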